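\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\CN}{\mathcal{CN}}

\begin{document}

\title{A Short Proof of the Feedback Scaling Law\\ for MIMO Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $M$-antenna transmitter can serve $M$ single-antenna receivers at once by
zero-forcing, provided that it knows their channels well enough. Jindal showed
that with $B$ bits of random vector quantization feedback per receiver, the
rate loss per receiver at SNR $P$ is less than $\log_2(1+P2^{-B/(M-1)})$, and
that the full multiplexing gain requires $B$ to grow as $(M-1)\log_2 P$. This
paper gives a short, self-contained proof of these results. It rests on one
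observation: given the quantization error of the \emph{second-best} codeword,
each interference coefficient is exactly Gaussian, with that error as its
variance. Achievability and the converse then follow from Jensen's inequality,
with no special functions and no loss in the constants.
\end{abstract}

\section{Introduction}

A downlink with $M$ transmit antennas and $M$ single-antenna mobiles has a
multiplexing gain of $M$ when the transmitter has perfect channel state
information (CSI) \cite{CaireShamai}. If the CSI arrives through a finite rate
feedback link, the beams are slightly misdirected and the mobiles interfere
with one another. Jindal \cite{Jindal} determined how much feedback
zero-forcing needs in order to keep this interference harmless:
$(M-1)\log_2 P$ bits per mobile hold the loss below one bps/Hz per mobile, and
any smaller multiple of $\log_2 P$ lowers the multiplexing gain. The
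throughput ceiling under fixed feedback was also found by Ding, Love, and
Zoltowski \cite{Ding}.

Nearly all of the work in the proof of \cite{Jindal} goes into the
interference power, which is expressed through the quantization error of the
selected codeword. In this paper we express it through the error $T$ of the
runner-up. Given $T$, the selected codeword is just a random codeword that
happened to do better than $T$, and conditioning a Gaussian channel on such an
event merely rescales its component orthogonal to the codeword. The argument
has three parts:
\begin{itemize}
\item Each interference gain is distributed as $T$ times an independent unit
exponential.
\item $T^{M-1}$ is the second smallest of $2^B$ uniform variables. Its mean is
$2/(2^B+1)$, which gives the rate loss bound and the sufficient feedback rate.
\item The mean of its reciprocal is $2^B$, which gives the throughput ceiling
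and the multiplexing gain.
\end{itemize}
Theorems 1--4 below contain the four theorems with the same numbers in the
arXiv version of \cite{Jindal}.

Section \ref{sec-model} sets up the model, and Section \ref{sec-background}
reviews the earlier proofs and the ideas that we borrow. Section
\ref{sec-precoding} defines the precoder and its throughput. All proofs are in
Section \ref{sec-throughput}, and Section \ref{sec-conclusions} concludes.

\section{System Model} \label{sec-model}

The model is that of \cite{Jindal}. There are $M\ge 2$ transmit antennas and
$M$ mobiles, and mobile $i$ receives
\[
y_i=\bh_i^\dagger \mathbf{x}+n_i ,
\]
where $E\|\mathbf{x}\|^2\le P$ with $P>0$, the noise is $\CN(0,1)$, and the
channels $\bh_i\sim\CN(\mathbf{0},\mathbf{I}_M)$ are independent.

Feedback uses random vector quantization (RVQ) \cite{Santipach}. Every mobile
has its own codebook of $N=2^B\ge1$ vectors, drawn uniformly from the unit
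sphere of $\mathbb{C}^M$. All codewords and channels are mutually independent.
The \emph{error} of a codeword $\bw$ for a channel $\bh$ is
\[
\sin^2\angle(\bh,\bw)=1-|\bw^\dagger\bh|^2/\|\bh\|^2 .
\]
Mobile $i$ reports the codeword $\hat{\bh}_i$ with the smallest error for
$\bh_i$.

Notation: Expectations are over both channels and codebooks. A \emph{unit
exponential} is an exponential random variable of mean one, such as the
squared modulus of a $\CN(0,1)$ variable. We write
\[
\delta \triangleq 2^{-\frac{B}{M-1}}, \qquad\text{so that } \delta^{M-1}=1/N .
\]

\section{Background} \label{sec-background}

This section is for comparison and credit. The proofs do not depend on it.

\subsection{Earlier Proofs}

The proof in \cite{Jindal} begins by bounding the rate loss in terms of the
mean interference power. We keep this short step, along with the observation
that feedback does not change the law of the signal gain. What we replace is
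the analysis of the interference.

That analysis factors each interference gain into the squared channel norm,
the quantization error, and a beta variable. The factorization comes from
showing that the direction of the error and the interfering beam are
independent and isotropic in a common hyperplane. The mean error is then
evaluated as a beta function \cite{AuYeung} and bounded by Kershaw's
inequality for ratios of gamma functions. The converse also needs the
logarithmic means of the factors, one of which is found by summing an
alternating binomial series.

Kershaw's inequality can be avoided by an exponential bound on the tail of the
error, as in the analysis of random codes in \cite{Dai}. This gives the
shortest earlier route known to us, but it still needs the factorization and a
gamma integral. The extension to block diagonalization in \cite{Ravindran}
likewise uses a matrix form of the factorization together with \cite{Dai}. For
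analog feedback no such work arises, because the CSI error is Gaussian from
the start \cite{CaireJindal}.

\subsection{The Quantization Cell Approximation}

A common approximation treats every quantization cell as a spherical cap of
probability $1/N$ \cite{Mukkavilli,Zhou}. Under it, Yoo, Jindal, and Goldsmith
\cite{Yoo} showed that the squared norm of the channel component orthogonal to
the codeword is gamma distributed. Zhang, Heath, Kountouris, and Andrews
\cite[Lemma 1]{Zhang} deduced that each interference gain is exponential with
mean $\delta$. These are the results closest to ours. Lemma \ref{lem-cap}
below is the vector form of the calculation in \cite{Yoo}, and the cap
probability in it appears in \cite{Mukkavilli}.

RVQ cells are not caps in general, so those results do not prove the theorems
of \cite{Jindal}. Our contribution is that the cap calculation becomes exact
for RVQ when the size of the cap is set by the second-best codeword (Lemma
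\ref{lem-int}). We are not aware of an earlier use of this fact. The general
device of conditioning on the next-nearest distance is familiar from nearest
neighbor statistics, as is the reduction to uniform order statistics
\cite{Biau}.

\section{Zero-Forcing with Finite Rate Feedback} \label{sec-precoding}

The vectors $\hat{\bh}_1,\ldots,\hat{\bh}_M$ come from independent codebooks,
so they are almost surely linearly independent. The transmitter sends stream
$j$ with power $P/M$ along a unit vector $\bv_j$ orthogonal to every
$\hat{\bh}_i$ with $i\neq j$. These $M-1$ vectors determine $\bv_j$ up to an
irrelevant phase.

By symmetry we consider only mobile 1 and write $\bh=\bh_1$. Its gains, signal
power, and interference power are
\[
X_j=|\bh^\dagger\bv_j|^2,\qquad S=\frac{P}{M}X_1,\qquad
I=\frac{P}{M}\sum_{j=2}^M X_j ,
\]
and the throughput is
\begin{equation} \label{eq-fb}
R_{FB}(P)\triangleq M\,E\left[\log_2\left(1+\frac{S}{1+I}\right)\right].
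\end{equation}
Let $R_{ZF}(P)$ be the same quantity under perfect CSI, that is, with
$\hat{\bh}_i=\bh_i/\|\bh_i\|$ and hence no interference. The rate gap per
mobile is $\Delta R(P)\triangleq[R_{ZF}(P)-R_{FB}(P)]/M$, and the multiplexing
gain is $\lim_{P\to\infty}R_{FB}(P)/\log_2P$.

\section{Throughput Analysis} \label{sec-throughput}

\subsection{Preliminary Calculations}

With either quantized or perfect CSI, the beam $\bv_1$ is determined by the
other mobiles and is therefore independent of $\bh$. Thus $X_1$ is a unit
exponential in both systems, and
\begin{equation} \label{eq-zf}
R_{ZF}(P)=M\,E[\log_2(1+S)].
\end{equation}
For the interference, we first look at a single codeword.

\begin{lemma} \label{lem-cap}
Fix a unit vector $\bw$ and $0<z\le1$, and let $\bu$ be the projection of
$\bh$ onto $\bw^\perp\cong\mathbb{C}^{M-1}$. The event
$\{\sin^2\angle(\bh,\bw)\le z\}$ has probability $z^{M-1}$, and conditioned on
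it, $\bu\sim\CN(\mathbf{0},z\mathbf{I}_{M-1})$.
\end{lemma}

\begin{IEEEproof}
The event says that $|\bw^\dagger\bh|^2\ge(1/z-1)\|\bu\|^2$, and the left side
is a unit exponential independent of $\bu$. The density of $\bu$ times the
probability of the event given $\bu$ is therefore
\[
\frac{e^{-\|\bu\|^2}}{\pi^{M-1}}\cdot e^{-(1/z-1)\|\bu\|^2}
= z^{M-1}\cdot\frac{e^{-\|\bu\|^2/z}}{(\pi z)^{M-1}} .
\]
The last fraction is the $\CN(\mathbf{0},z\mathbf{I}_{M-1})$ density, which
proves both claims.
\end{IEEEproof}

Let $Z_1,\ldots,Z_N$ be the errors of the codewords $\bw_1,\ldots,\bw_N$ of
mobile 1. Given $\bh$ they are iid, and by rotation invariance of the
codewords their law does not depend on $\bh$. By Lemma \ref{lem-cap} this law
has distribution function $z^{M-1}$, so the $Z_k^{M-1}$ are iid uniform on
$[0,1]$.

Let $T$ be the \emph{second smallest} of the $Z_k$, with $T=1$ if $N=1$. For
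$N\ge2$, the second smallest of $N$ independent uniform variables has density
$N(N-1)t(1-t)^{N-2}$. Integrating $t$ and $1/t$ against it gives
\begin{equation} \label{eq-moments}
E\big[T^{M-1}\big]=\frac{2}{N+1},\qquad E\big[T^{-(M-1)}\big]=N ,
\end{equation}
and both identities also hold for $N=1$.

\begin{lemma} \label{lem-int}
Given $T$, each interference gain $X_j$, $j\ge2$, is exponential with mean
$T$.
\end{lemma}

\begin{IEEEproof}
Let $T_1=\min(1,Z_2,\ldots,Z_N)$ and
$F=(\bw_1,T_1,\hat{\bh}_2,\ldots,\hat{\bh}_M)$. Given $\bh$, the entries of
$F$ are independent, with laws that do not depend on $\bh$. Hence $F$ is
independent of $\bh$.

Apart from ties, which have probability zero, $\bw_1$ is selected exactly when
$Z_1\le T_1$. On this event $T=T_1$, and $\bv_j$ is a unit vector in
$\bw_1^\perp$ determined by $F$. Condition on $F$ and on the event. Lemma
\ref{lem-cap}, with $\bw=\bw_1$ and $z=T_1$, gives
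\[
\bh^\dagger\bv_j=\bu^\dagger\bv_j\sim\CN(0,T).
\]
The same argument applies whichever codeword is selected.
\end{IEEEproof}

We will not need any information about the joint law of the gains.

\subsection{Fixed Feedback Quality}

The first identity in (\ref{eq-moments}) gives the main bound of
\cite{Jindal}.

\begin{theorem} \label{thm-gap}
For all $P$ and $B$,
\[
0\le\Delta R(P)<\log_2\left(1+P\cdot2^{-\frac{B}{M-1}}\right).
\]
\end{theorem}

\begin{IEEEproof}
Since $\frac{1+S}{1+I}\le1+\frac{S}{1+I}\le1+S$, equations (\ref{eq-fb}) and
(\ref{eq-zf}) give $0\le\Delta R(P)\le E[\log_2(1+I)]$. By Jensen's inequality
and Lemma \ref{lem-int},
\[
E[\log_2(1+I)]\le\log_2\left(1+P\,\frac{M-1}{M}\,E[T]\right).
\]
Finally, $(1+\frac{1}{M-1})^{M-1}\ge2$, so Jensen's inequality and
(\ref{eq-moments}) give
\[
\left(\frac{M-1}{M}\,E[T]\right)^{M-1}\le\frac12\,E\big[T^{M-1}\big]
=\frac{1}{N+1}<\delta^{M-1}.
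\]
\end{IEEEproof}

The second identity in (\ref{eq-moments}) gives the converse. We state it in a
form that is uniform in $P$ and $B$, so that it covers fixed and increasing
feedback together.

\begin{theorem} \label{thm-ceiling}
Let $c=\log_2(eM)$. For all $P$ and $B$,
\begin{equation} \label{eq-two-sided}
\left|\frac{R_{FB}(P)}{M}-\log_2\frac{1+P}{1+\delta P}\right|\le c .
\end{equation}
In particular, at every SNR,
\begin{equation} \label{eq-ceiling}
R_{FB}(P)\le M\left(\frac{B}{M-1}+c\right).
\end{equation}
\end{theorem}

\begin{IEEEproof}
Write a unit exponential as $X=-\ln(1-U)\ge U$, with $U$ uniform on $[0,1]$.
For $x\ge0$ we have $1+xX/M\ge(1+x)U/M$. Since $E[\ln U]=-1$,
\begin{equation} \label{eq-exp}
E[\log_2(1+xX/M)]\ge\log_2(1+x)-c .
\end{equation}
Taking $x=P$ gives $R_{ZF}(P)/M\ge\log_2(1+P)-c$. With Theorem \ref{thm-gap},
this is the lower bound on $R_{FB}$ in (\ref{eq-two-sided}).

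For the upper bound, write
\[
R_{FB}(P)/M=E[\log_2(1+S+I)]-E[\log_2(1+I)] .
\]
Every gain has mean at most one because $T\le1$, so the first term is at most
$\log_2(1+P)$ by Jensen's inequality. In the second term keep only $X_2$,
condition on $T$, and apply Lemma \ref{lem-int} and (\ref{eq-exp}):
\[
E[\log_2(1+I)]\ge E[\log_2(1+PT)]-c\ge\log_2(1+\delta P)-c .
\]
The last step is Jensen's inequality for $Y=T^{-(M-1)}$, which has mean $N$.
Indeed, $T=Y^{-a}$ and $\delta=N^{-a}$ with $a=\frac{1}{M-1}$, and
$\ln(1+Py^{-a})$ is convex in $y>0$ because its derivative $-aP/(y^{a+1}+Py)$
is increasing. This proves (\ref{eq-two-sided}), and (\ref{eq-ceiling})
follows from $(1+P)/(1+\delta P)\le1/\delta$.
\end{IEEEproof}

The ceiling in \cite{Jindal} is (\ref{eq-ceiling}) with $c$ replaced by
$1+\frac{\log_2e}{M-1}+\log_2e+\log_2(M-2)$, which is defined for $M\ge3$. Our
constant is smaller whenever $M<2(M-2)e^{1/(M-1)}$. This holds for $M=3$
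because $3<2\sqrt{e}$, and for $M\ge4$ because $M\le2(M-2)$. Thus
(\ref{eq-ceiling}) implies the original bound, and it also covers $M=2$.

\subsection{Increasing Feedback Quality}

The scaling laws now follow by substitution.

\begin{theorem} \label{thm-scaling}
Let $b>1$. The rate gap satisfies $\Delta R(P)<\log_2b$ whenever
\[
B\ge(M-1)\log_2P-(M-1)\log_2(b-1).
\]
\end{theorem}

\begin{IEEEproof}
The hypothesis says that $\delta P\le b-1$. Apply Theorem \ref{thm-gap}.
\end{IEEEproof}

For $b=2$ this is the rule $B=(M-1)\log_2P\approx\frac{M-1}{3}P_{dB}$ of
\cite{Jindal}, under which the total loss is less than $M$ bps/Hz. The
coefficient $M-1$ cannot be reduced.

\begin{theorem} \label{thm-mux}
Suppose that $B/\log_2P\to\alpha\in[0,\infty)$ as $P\to\infty$. Then the
multiplexing gain is $M\min\left(1,\frac{\alpha}{M-1}\right)$. If
$\alpha>M-1$, then also $\Delta R(P)\to0$.
\end{theorem}

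\begin{IEEEproof}
Here $\delta P=P^{1-\frac{\alpha}{M-1}+o(1)}$, so
\[
\frac{\log_2(1+\delta P)}{\log_2P}\to\max\left(0,\,1-\frac{\alpha}{M-1}\right).
\]
Dividing (\ref{eq-two-sided}) by $\log_2P$ gives the multiplexing gain. If
$\alpha>M-1$, then $\delta P\to0$, and Theorem \ref{thm-gap} gives
$\Delta R(P)\to0$.
\end{IEEEproof}

\section{Conclusions} \label{sec-conclusions}

Conditioned on the error of the second-best codeword, the interference
coefficients left by RVQ are Gaussian. One multiplication of densities yields
both this fact and the law of the codeword errors. The feedback scaling law
then reduces to the mean of a uniform order statistic and the mean of its
reciprocal. The laws of the channel norm and of the beamforming vectors never
enter, and no beta or gamma function has to be estimated.

As in \cite{Jindal}, the results concern equal-power zero-forcing with RVQ in
iid Rayleigh fading. The converse statements limit this scheme and are not
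bounds on the capacity of the channel.

\end{document}
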